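\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pv}{\mathrm{p.v.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}

\begin{document}
\title[Regional fractional Laplacians with Hardy potentials]{Heat kernel estimates for regional fractional Laplacians with multi-singular Hardy potentials in $C^{1,\mathrm{Dini}}$ open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L^D$ be the regional fractional Laplacian of order $\alpha\in(0,2)$ in a $C^{1,\mathrm{Dini}}$ open set $D\subset\R^d$. We prove sharp two-sided heat kernel estimates for $L^D-\sum_j\lambda_j\operatorname{dist}(\cdot,\Sigma_j)^{-\alpha}$, where each $\Sigma_j$ is a part of $\partial D$ or a $C^{1,\mathrm{Dini}}$ submanifold of $D$ of arbitrary codimension. The constants $\lambda_j$ may have either sign and may take every value for which the operator is semibounded, including the critical Hardy constants. We also show that the Dini condition on $\partial D$ cannot be weakened.
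\end{abstract}
\maketitle

\section{Introduction}

A potential with the same homogeneity as the generator of a Markov process changes the behavior of the heat kernel near its singular set, by a power that depends on the coupling constant. This paper determines for which coupling constants, and under what boundary regularity, this description is exact for the regional fractional Laplacian.

Let $d\ge2$, $\alpha\in(0,2)$ and
\[
J(x,y)=\mc A_d|x-y|^{-d-\alpha},\qquad \mc A_d=\frac{\alpha2^{\alpha-1}\Gamma((d+\alpha)/2)}{\pi^{d/2}\Gamma(1-\alpha/2)} .
\]
The regional fractional Laplacian in an open set $D\subset\R^d$ is
\[
L^Df(x)=\pv\int_D(f(y)-f(x))J(x,y)\,dy .
\]
It generates the censored stable process of \cite{BBC}. For $D=\R^d$ it is the generator $\Delta^{\alpha/2}$ of the isotropic stable process $Z$, whose transition density $\mathsf p_t(x-y)$ is comparable to $t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha}$.

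In $C^{1,1}$ open sets, sharp heat kernel estimates were obtained in \cite{CKS1} for the killed stable process, in \cite{CKS2} for the censored process, and in \cite{CKSV1} for critical killing potentials. Song, Wu and Wu \cite{SWW} treated $C^{1,\beta}$ open sets with $\beta>(\alpha-1)_+$ and non-negative potentials that are singular on the components of $\partial D$ and at finitely many points. They left open the case of singular sets of codimension between $2$ and $d-1$ \cite[Remark 1.5]{SWW}, whose counterpart for the Laplacian is in \cite{FMT}. Recently Cho, Kim, Song and Vondra\v cek \cite{CKSV2,CKSV3} reached $C^{1,\beta}$ open sets for every $\beta>0$. They consider non-negative potentials singular on $\partial D$, and they allow more general jump kernels than ours.

Less is known for attractive potentials, for which the approximate factorization of \cite{CKSV1} is not available. The attractive point potential in $\R^d$ was treated in \cite{BGJP} (see \cite{JW,CKSV1} for the repulsive one), and the half-line in \cite{JM}. For the half-space, the results of Frank and Merz \cite{FM} and of Bui and Merz \cite{BM} on Sobolev norms extend to negative coupling constants provided that the heat kernel bounds do.

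Our setup is as follows. A \emph{modulus} is a non-decreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$. It is \emph{Dini} if $\int_0^1\omega(r)\,dr/r<\infty$. For $1\le k\le d$ write $x=(x',x'')\in\R^{d-k}\times\R^k$. A \emph{special pair} $(D,\Sigma)$ of codimension $k$ consists of the graph $\Sigma=\{x''=\psi(x')\}$ of a $C^1$ function $\psi$ (a point if $k=d$) and one of the sets
\[
D=\R^d\quad\text{(\emph{interior type})},\qquad D=\{x''>\psi(x')\},\ k=1\quad\text{(\emph{boundary type})}.
\]
Let $D$ be open, and let $\Sigma_1,\dots,\Sigma_m\subset\overline D$ be closed sets at positive mutual distances whose union $\Sigma$ contains $\partial D$. Each $\Sigma_j$ is assigned a type and a codimension $k_j$. We assume:

\medskip\noindent
\textbf{(G)} There are $R_0>0$ and a Dini modulus $\omega$ with the following property. For each $z\in\Sigma_j$, in some orthonormal coordinates centered at $z$, the pair $(D,\Sigma_j)$ coincides in $B(z,R_0)$ with a special pair of the assigned type and codimension such that $\nabla\psi(0)=0$ and $|\nabla\psi(x')-\nabla\psi(y')|\le\omega(|x'-y'|)$.
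\medskip

The sets $D$ and $\Sigma_j$ may be unbounded. Put $\Omega=D\setminus\Sigma$, $\delta_j=\operatorname{dist}(\cdot,\Sigma_j)$, $\delta=\min_j\delta_j$, and
\begin{equation}\label{kappa}
\kappa=\sum_{j=1}^m\lambda_j\delta_j^{-\alpha},\qquad\lambda_j\in\R .
\end{equation}
Let $\mathbb K=\R^k$ for the interior type and $\mathbb K=(0,\infty)$ for the boundary type. With a unit vector $e\in\mathbb K$, define
\begin{equation}\label{Lambda}
\Lambda(b)=\mc A_k\int_{\{y\in\mathbb K:\,|y|<1\}}\frac{(|y|^b-1)(1-|y|^{\alpha-k-b})}{|y-e|^{k+\alpha}}\,dy,\qquad -k<b<\alpha .
\end{equation}
The function $\Lambda$ is symmetric about $(\alpha-k)/2$, satisfies $\Lambda''>0$, and tends to $\infty$ as $b\uparrow\alpha$. So it maps $[(\alpha-k)/2,\alpha)$ bijectively onto $[\lambda^*,\infty)$, where $\lambda^*=\Lambda((\alpha-k)/2)\le0$. We write $\Lambda_j$ and $\lambda_j^*$ for the objects attached to $\Sigma_j$.

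Let $q_t(x,y)$ be the minimal heat kernel of $L^D-\kappa$ in $\Omega$, defined in Section \ref{s:pre}. In the setting of \cite{SWW} it is the kernel studied there.

\begin{theorem}\label{main}
Assume \textup{(G)}, and let $\lambda_j\ge\lambda_j^*$ for all $j$. Define $p_j\in[(\alpha-k_j)/2,\alpha)$ by $\Lambda_j(p_j)=\lambda_j$. Then for every $T>0$, on $(0,T]\times\Omega\times\Omega$,
\begin{equation}\label{HK}
q_t(x,y)\asymp\prod_{j=1}^m\Big(1\wedge\frac{\delta_j(x)}{t^{1/\alpha}}\Big)^{p_j}\Big(1\wedge\frac{\delta_j(y)}{t^{1/\alpha}}\Big)^{p_j}\Big(t^{-d/\alpha}\wedge\frac t{|x-y|^{d+\alpha}}\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{sharp}
Consider the boundary type. Let $\lambda\ge\lambda^*$, and suppose that the corresponding exponent $p$ is not $0$. For every concave modulus $\omega$ that is not Dini, there is a convex function $\psi$, whose gradient has modulus of continuity $\omega$, such that \eqref{HK} fails for every $T>0$ when $D=\{x_d>\psi(x')\}$ and $\kappa=\lambda\delta^{-\alpha}$.
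\end{theorem}

By scaling, Theorem \ref{main} has the following consequence.

\begin{corollary}\label{flat}
For the operator $L^{\R^d_+}-\lambda x_d^{-\alpha}$ in the half-space, and for $\Delta^{\alpha/2}-\lambda|x''|^{-\alpha}$ in $\R^d\setminus\R^{d-k}$, the estimate \eqref{HK} holds for every $\lambda\ge\lambda^*$, uniformly in $t\in(0,\infty)$.
\end{corollary}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite{SWW} and settles the case of intermediate codimension. For the operator $L^D$ it goes beyond \cite{CKSV3} in the regularity of the boundary, in the codimension and in the sign of the potential. Corollary \ref{flat} supplies the bounds needed in \cite{FM,BM} for negative coupling constants.
\end{remark}

\begin{remark}
The range of $\lambda_j$ is optimal. The number $-\lambda^*$ is the best constant in the Hardy inequality for a flat pair \cite{BD,FS}. If $\lambda_j<\lambda^*_j$, concentrating a test function at a point of $\Sigma_j$ therefore shows that the quadratic form of $\kappa-L^D$ on $C_c^\infty(\Omega)$ is not bounded below.
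\end{remark}

\begin{remark}
The case $p=0$ excluded in Theorem \ref{sharp} is $\lambda=0$, $\alpha\le1$. It is a true exception, since \eqref{HK} then holds in all bounded Lipschitz open sets \cite{BBC,CK}. We make no claim that the Dini condition is necessary for $\Sigma_j$ of interior type.
\end{remark}

As in \cite{BBC,Gu,CKSV1,SWW}, our barriers are built from powers of a distance function. We regularize this distance in the manner of Lieberman \cite{Li}, as is also done in \cite{CKSV2}. Dini conditions were used for the Hopf lemma for stable operators in \cite{Gr}, and Theorem \ref{sharp} is a non-local analogue of the convex counterexample in \cite{AN}. Two further arguments are needed here. First, we pass from barriers to heat kernel bounds by a method that does not depend on the sign of $\kappa$. Second, at $\lambda_j=\lambda_j^*$ a direct perturbation argument would require $\int_0^1\omega(r)\log(1/r)\,dr/r<\infty$. We remove the logarithm by showing that the first order error averages out along $\Sigma_j$, and by constructing a corrector for it.

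Section \ref{s:pre} contains preliminaries. Section \ref{s:pert} contains the perturbation estimates and the barriers. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{s:main} and \ref{s:sharp}. A H\"older estimate is proved in the Appendix.

We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. Unless indicated otherwise, constants depend only on $d,\alpha,T$, the $\lambda_j$, the data in (G) and the distances between the $\Sigma_j$. In particular they are uniform over all charts.

\section{Preliminaries}\label{s:pre}

In this section $\kappa$ is any continuous function on $\Omega$ with $|\kappa|\lesssim1+\delta^{-\alpha}$, and $H=L^D-\kappa$. Functions on $\Omega$ are extended by zero. Then
\[
H=\Delta^{\alpha/2}-W,\qquad W(x)=\kappa(x)-\int_{D^c}J(x,y)\,dy,\qquad |W|\lesssim1+\delta^{-\alpha}.
\]
For an open set $U\Subset\Omega$, let $\tau$ be the exit time of $Z$ from $U$. With $e_W(t)=\exp(-\int_0^tW(Z_s)ds)$, put
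\[
P^U_tf(x)=\mathbb E^x[e_W(t)f(Z_t);\,t<\tau],\qquad \mc R^U_tf(x)=\mathbb E^x[e_W(\tau)f(Z_\tau);\,\tau\le t].
\]
Since $W$ is bounded on $U$, the operator $P_t^U$ has a continuous symmetric kernel $q^U_t$. The \emph{minimal heat kernel} $q_t$ is the increasing limit of $q^U_t$ as $U\uparrow\Omega$, for instance along $U_n=\{x\in\Omega:\delta(x)>1/n,\ |x|<n\}$. It is symmetric and satisfies the Chapman--Kolmogorov equation. Its semigroup is denoted by $P_t$. For $\kappa\ge0$ this is the Feynman--Kac semigroup of the censored process, by \cite[Theorem 2.1]{BBC}.

Let $\mc C$ be the class of functions that are locally $C^{\alpha+\eps}$ in $\Omega$ for some $\eps>0$ and integrable against $(1+|x|)^{-d-\alpha}dx$. For $f\in\mc C$, Dynkin's formula reads
\begin{equation}\label{dynkin}
f=P^U_tf+\mc R^U_tf-\int_0^tP^U_sHf\,ds\qquad\text{in }U.
\end{equation}
We also use it with a constant added to $\kappa$, and for smooth time-dependent $f$.

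\begin{lemma}\label{exit}
If $h\ge0$ is finite and $P_sh\asymp h$ for $0\le s\le1$, then $\mc R^U_th\to0$ pointwise as $U\uparrow\Omega$, for each $t\le1$.
\end{lemma}
\begin{proof}
By the strong Markov property,
\[
\mc R^U_th(x)\lesssim\mathbb E^x[e_W(\tau)P_{t-\tau}h(Z_\tau);\tau\le t]=P_th(x)-P^U_th(x)\to0.\qedhere
\]
\end{proof}

Set
\[
G_r(x,y)=\Big(1+\frac{|x-y|}r\Big)^{-d-\alpha},\qquad\Theta_r=\prod_j\Big(1\wedge\frac{\delta_j}r\Big)^{p_j},\qquad \bar q_r(x,y)=\Theta_r(x)\Theta_r(y)\frac{G_r(x,y)}{r^d}.
\]
Thus \eqref{HK} says that $q_{r^\alpha}\asymp\bar q_r$. We fix $\beta\in(\alpha/2,\alpha\wedge1)$, so that $1+\beta>\alpha$. We also fix $\gamma>0$ such that $10\gamma$ is smaller than $1$, $\alpha$ and all the numbers $\alpha-p_j$ and $k_j+p_j$.

We use two known facts. The first is \cite[Propositions 3.3 and 3.5]{CKS1}: the transition density $\mathsf p^U$ of $Z$ killed upon leaving $U=B(x,s)\cup B(y,s)$ satisfies
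\begin{equation}\label{intlow}
\mathsf p^U_{s^\alpha}(x,y)\gtrsim s^{-d}G_s(x,y).
\end{equation}
The second is interior regularity \cite[Section 2]{RS}. If $\Delta^{\alpha/2}g=g_1$ in $B(x,2s)$ in the sense of distributions, then
\begin{equation}\label{intreg}
s^\beta[g]_{C^\beta(B(x,s))}\lesssim\sup_{B(x,2s)}(|g|+s^\alpha|g_1|)+s^{-d}\int|g(y)|G_s(x,y)\,dy .
\end{equation}
If moreover $g_1$ is H\"older continuous, then $g$ is locally $C^{\alpha+\eps}$ for some $\eps>0$.

We now normalize the charts. Multiply $\psi$ by a cutoff function, decrease $R_0$, and multiply $\omega$ by a constant. In this way we may assume that $|\nabla\psi|\le\eta_0$ everywhere, where $\eta_0=\eta_0(d)$ is small, and that $\delta$ agrees in $B(z,R_0)$ with the distance to the graph. Next replace $\omega(r)$ by $\sum_{i\ge0}4^{-i}\omega((r\wedge1)^{2^{-i}})$. This is again a Dini modulus, and $\omega(\sqrt r)\le4\omega(r)$ for $r\le1$. Hence $\omega(r)\gtrsim\log^{-2}(e/r)$ for $r\le1$, and
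\begin{equation}\label{slow}
\omega(Kr)\le C_\eps K^\eps\omega(r)\quad(K\ge1,\ \eps>0),\qquad\int_0^R\omega(r)^2\frac{dr}r\lesssim\omega(R)\quad(R\le1).
\end{equation}
For the first bound, consider the cases $K\le r^{-1/2}$ and $K>r^{-1/2}$ separately. In Sections \ref{s:pert} and \ref{s:main} all special pairs are normalized in this way. For a special pair we drop the index $j$.

Finally, let $\psi$ be Lipschitz. For $b>-k$ and $x\in\overline D$,
\begin{equation}\label{vol}
\int_{B(x,s)\cap D}\delta^b\,dy\asymp s^d(s+\delta(x))^b .
\end{equation}
Since $2p>-k$, it follows that $\int_{B(x,s)\cap D}\Theta_r\delta^p\lesssim s^d(s+\delta(x))^p$ for $s\ge r$. Summing over dyadic $s\ge r$ gives the upper bound in
\begin{equation}\label{moment}
\int_\Omega\bar q_r(x,y)\Big(1+\frac{|x-y|}r\Big)^{b}\delta(y)^p\,dy\asymp\delta(x)^p,\qquad 0\le b\le\gamma .
\end{equation}
The lower bound comes from a ball of radius $\asymp r$ inside $B(x,r)$ on which $\delta\asymp r+\delta(x)$.

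For a flat pair, that is, when $\psi$ is affine, we have
\begin{equation}\label{profile}
L^D\delta^b=\Lambda(b)\delta^{b-\alpha},\qquad -k<b<\alpha .
\end{equation}
This familiar identity (cf.\ \cite[(5.4)]{BBC}) follows by integrating out the tangential variables and applying the inversion $y\mapsto y/|y|^2$ to $\{y\in\mathbb K:|y|>1\}$.

\section{Perturbation arguments for $C^{1,\mathrm{Dini}}$ sets}\label{s:pert}

\subsection{Local analysis of a special pair}
Let $(D,\Sigma)$ be a special pair, and let $\lambda=\Lambda(p)$ with $p\in[(\alpha-k)/2,\alpha)$. Let $(\mathbb D,\Pi)$ be the pair of the same type with $\psi=0$. Fix an even smooth probability density $\varphi$ supported in the unit ball of $\R^{d-k}$. Put $\varphi_t=t^{k-d}\varphi(\cdot/t)$ and $f_t=f*\varphi_t$. With $D$ denoting derivatives in $(y',t)$,
\begin{equation}\label{moll}
t^{i-1}|D^if_t(y')|\le C_i\sup_{B(y',t)}|\nabla f|,\qquad i\ge1 .
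\end{equation}
For a $k\times(d-k)$ matrix $A$, let $\mathsf B(A)=(I+AA^T)^{1/2}$. Define
\[
\Psi(y)=\big(y',\ \psi_t(y')+\mathsf B(\nabla\psi_t(y'))y''\big),\qquad t=|y''| .
\]
For $k=d$ we take $\Psi$ to be the identity. By \eqref{moll}, $|D\Psi-I|\le C\eta_0\le1/2$ off $\Pi$. So $\Psi$ is a bi-Lipschitz map of $\R^d$ which is smooth off $\Pi$ and takes $(\mathbb D,\Pi)$ onto $(D,\Sigma)$. Define the regularized distance $\rho$ by $\rho(\Psi y)=|y''|$. It is smooth in $\Omega$, and $\rho\asymp\delta$, $|\nabla\rho|\lesssim1$.

If $\psi$ is the linear function $\psi^A(y')=Ay'$, then $\Psi$ is a linear map $M_A$. In this case $\rho=\delta$, because the distance from $y$ to the graph of $\psi^A$ is $|\mathsf B(A)^{-1}(y''-Ay')|$.

For $x\in\mathbb D\setminus\Pi$ and $t=|x''|$, set
\[
E_b(x)=t^{\alpha-b}(L^D\rho^b)(\Psi x)-\Lambda(b),\qquad N(x)=t^\alpha\delta(\Psi x)^{-\alpha}-1,\qquad E=E_p-\lambda N .
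\]
We write $E[\psi]$ to show the dependence on $\psi$. Thus
\begin{equation}\label{Edef}
(L^D-\lambda\delta^{-\alpha})\rho^p=(E\circ\Psi^{-1})\,\rho^{p-\alpha}.
\end{equation}
Define the seminorm $\|f\|_x=\sup_{y'}|\nabla f(y')|(1+|y'-x'|/t)^{-\gamma}$.

\begin{lemma}\label{taylor}
Let $|A|\le\eta_0$ and $\theta=\|\psi-\psi^A\|_x$. For $b\in[p,p+\gamma]$,
\[
|E_b(x)|+|\partial_bE_b(x)|+|N(x)|\lesssim\theta .
\]
Moreover, there is a linear functional $\ell$, depending on $x$ and $A$ but not on $\psi$, such that $|\ell(f)|\lesssim\|f\|_x$ and $|E[\psi](x)-\ell(\psi-\psi^A)|\lesssim\theta^2$.
\end{lemma}
\begin{proof}
By scaling we may take $t=1$. For $s\in[0,1]$ let $\Psi^s$ be the map associated with $\psi^A+s(\psi-\psi^A)$. By \eqref{moll}, for $i=0,1,2$,
\begin{equation}\label{Psis}
|\partial_s^iD\Psi^s(y)|\lesssim\theta^i(1+|y-x|)^{i\gamma},\qquad\sup_{B(x,1/2)}|\partial_s^iD^2\Psi^s|\lesssim\theta^i .
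\end{equation}
Also $\dot\Psi=\partial_s\Psi^s|_{s=0}$ is linear in $\psi-\psi^A$.

\textbf{Step I: $E_b$.} Put $K^s(y)=\det D\Psi^s(y)\,|\Psi^sy-\Psi^sx|^{-d-\alpha}$ and
\[
I_b(s)=\mc A_d\ \pv\int_{\mathbb D}(|y''|^b-1)K^s(y)\,dy .
\]
Changing variables and using \eqref{profile}, we get $I_b(1)=\Lambda(b)+E_b(x)$ and $I_b(0)=\Lambda(b)$. The change of variables does not affect the principal value. Indeed, the preimage of $B(\Psi^sx,\eps)$ differs from an ellipsoid centered at $x$ by a set of measure $O(\eps^{d+1})$, on which the integrand is $O(\eps^{1-d-\alpha})$.

The quantity $|z|^{d+\alpha}K^s(x+z)$ is a smooth function of $D\Psi^s(x+z)$, of $\int_0^1D\Psi^s(x+vz)\,dv$ and of $z/|z|$. It is even in the last argument. So \eqref{Psis} gives
\begin{align*}
|\partial_s^iK^s(x+z)|&\lesssim\theta^i(1+|z|)^{i\gamma}|z|^{-d-\alpha},\\
|\partial_s^i(K^s(x+z)-K^s(x-z))|&\lesssim\theta^i|z|^{1-d-\alpha}\qquad(|z|<1/2).
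\end{align*}
Symmetrize the integral over $|z|<1/2$, and use \eqref{vol} and the choice of $\gamma$ elsewhere. This shows that we may differentiate under the integral sign, and that
\[
|I_b'(s)|+|\partial_bI_b'(s)|\lesssim\theta,\qquad|I_b''(s)|\lesssim\theta^2 .
\]
Finally, $I_p'(0)$ is a linear functional of $\psi-\psi^A$, bounded by $C\theta$.

\textbf{Step II: $N$.} Put $F=\Psi-M_A$. Let $\bar x\in\Pi$ be such that $n=M_A(x-\bar x)$ is orthogonal to $M_A\Pi$. Then $|n|=1$. The minimum of $|\Psi x-\Psi y|$ over $y\in\Pi$ is attained in a ball $B(x,C)$, where $F$ has Lipschitz constant $O(\theta)$. With $\zeta=M_A(\bar x-y)\perp n$,
\[
|\Psi x-\Psi y|^2=|n+\zeta+F(x)-F(y)|^2=1+2n\cdot(F(x)-F(\bar x))+|\zeta|^2+O(\theta|\zeta|+\theta^2).
\]
Minimizing in $y$ and using \eqref{Psis}, we obtain
\[
\delta(\Psi x)^2=1+2n\cdot(\dot\Psi(x)-\dot\Psi(\bar x))+O(\theta^2).
\]
Since $\delta(\Psi x)\asymp1$, it follows that $N(x)=-\alpha\,n\cdot(\dot\Psi(x)-\dot\Psi(\bar x))+O(\theta^2)$.
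\end{proof}

\subsection{Size and cancellation of the error}

\begin{prop}\label{error}
Let $x\in\mathbb D\setminus\Pi$ and $t=|x''|$.
\begin{enumerate}
\item[(i)] For $b\in[p,p+\gamma]$, we have $|E_b(x)|+|\partial_bE_b(x)|+|N(x)|\lesssim\omega(t)$.
\item[(ii)] Let $k<d$ and $\wt E=E\det D\Psi$. For $R\ge t$,
\[
\Big|\int\wt E(x'+w,x'')\varphi_R(w)\,dw\Big|\lesssim\omega(R)(t/R)^\gamma+\omega(R)^2 .
\]
\end{enumerate}
\end{prop}
\begin{proof}
Take $A=\nabla\psi(x')$. By \eqref{slow}, $\|\psi-\psi^A\|_x\lesssim\omega(t)$. So (i) follows from Lemma \ref{taylor}.

For $|w|\le R$ we have $\det D\Psi(x'+w,x'')=\det M_A+O(\omega(R))$. In view of (i), it suffices to prove (ii) with $E$ in place of $\wt E$. Note that
\[
E[\psi](x'+w,x'')=E[\psi(\cdot+w)](x),\qquad\|\psi(\cdot+w)-\psi^A\|_x\lesssim\omega(R).
\]
The map $w\mapsto\psi(\cdot+w)$ is continuous for $\|\cdot\|_x$, so averaging in $w$ commutes with $\ell$. Applying Lemma \ref{taylor} to each translate, and then to their average $\psi_R$, gives
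\[
\int E[\psi](x'+w,x'')\varphi_R(w)\,dw=\ell(\psi_R-\psi^A)+O(\omega(R)^2)=E[\psi_R](x)+O(\omega(R)^2).
\]
By \eqref{moll} and \eqref{slow}, $|\nabla\psi_R(y')-\nabla\psi_R(x')|\lesssim\omega(R)(|y'-x'|/R)^\gamma$ for all $y'$. Lemma \ref{taylor} with the slope $\nabla\psi_R(x')$ now yields $|E[\psi_R](x)|\lesssim\omega(R)(t/R)^\gamma$.
\end{proof}

\subsection{Barriers in the general case}
We isolate the property of $H=L^D-\kappa$, on a special pair, that will be used.

\medskip\noindent
\textbf{(B)} There are $\nu\in\{1,2\}$ and $f\in\mc C$ such that $f\asymp1$ and $|f(x)-f(y)|\lesssim(|x-y|/\delta(x))^\beta$ for $|x-y|\le\delta(x)/2$. Moreover, on $\{\rho\le1\}$ the functions $h_a=f\rho^{p+a}$ satisfy
\[
Hh_0\le C\omega(\rho)^\nu\rho^{-\alpha}h_0,\qquad Hh_a\ge\big(ca^\nu-C\omega(\rho)^\nu\big)\rho^{-\alpha}h_a\quad(0\le a\le\gamma).
\]

For a general configuration, consider a continuous $\kappa$ with $|\kappa|\lesssim1+\delta^{-\alpha}$. We say that $H$ satisfies (B) \emph{locally} if the following holds with uniform constants. For each $z\in\Sigma_j$, the special pair at $z$ carries a potential $\kappa_z$ for which (B) holds with $p=p_j$, and $|\kappa-\kappa_z|\le C$ in $B(z,R_0)\cap\Omega$.

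\begin{prop}\label{barrier}
Suppose that $H$ satisfies \textup{(B)} locally. There is $r_0\in(0,1]$ such that the following holds for $r\le r_0$ and $a\in(0,\gamma/2]$. Let $G\equiv1$, or $G=G_r(\cdot,z)$ with $z\in\R^d$. Put $\sigma=1\wedge(\delta/r)$. Then there are $F^\pm\in\mc C$ such that
\begin{gather}
F^+\asymp G\Theta_r,\qquad HF^+\le r^{-\alpha}(C-c\sigma^{\gamma-\alpha})F^+,\label{super}\\
F^-\asymp G\Theta_r\big((1\wedge\delta)^a+\sigma^\gamma\big),\qquad HF^-\ge-Cr^{-\alpha}F^-.\label{sub}
\end{gather}
The constants do not depend on $r$, $a$ or $z$.
\end{prop}
\begin{proof}
\textbf{Step I: a special pair.} For the integers $n$ with $a_n:=2^{-n}\le\gamma/2$, put $m_n=K(2^n\omega(e^{-2^n}))^\nu$, and let $S=\sum_nm_n\rho^{a_n}$. By the Dini condition and Cauchy's condensation test, $\sum m_n<\infty$. Hence $S\to0$ as $\rho\to0$, and $S\lesssim(1+\rho)^{\gamma/2}$.

If $e^{-2^{n+1}}\le\rho\le e^{-2^n}$, then $m_na_n^\nu\rho^{a_n}\ge Ke^{-2}\omega(\rho)^\nu$. Applying (B) term by term, we find for small $\rho$ and $0\le a\le\gamma/2$ that
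\[
H(h_aS)\ge(cKe^{-2}-CS)\,\omega(\rho)^\nu\rho^{-\alpha}h_a .
\]
Fix $K$ large and then $r_1$ small. On $\{\delta\le r_1\}$ we get
\[
S\le\tfrac12,\qquad H(h_0(1-S))\le0,\qquad H(h_a(1+S))\ge0,\qquad Hh_\gamma\gtrsim\delta^{p+\gamma-\alpha}.
\]
For $7r\le r_1$ and a small fixed $\eps>0$, define
\[
f^+=r^{-p}\big(h_0(1-S)-\eps r^{-\gamma}h_\gamma\big),\qquad f^-=r^{-p}\big(h_a(1+S)+r^{-\gamma}h_\gamma\big).
\]
Then $|f^\pm|\lesssim(\delta/r)^p(1+\delta/r)^\gamma$ everywhere. On $\{\delta\le7r\}$,
\begin{equation}\label{local}
f^+\asymp\Theta_r,\qquad f^-\asymp\Theta_r(\delta^a+\sigma^\gamma),\qquad\mp Hf^\pm\gtrsim r^{-\alpha}\Theta_r\sigma^{\gamma-\alpha}.
\end{equation}
Moreover $|f^\pm(x)-f^\pm(y)|\lesssim\Theta_r(x)(|x-y|/\delta(x))^\beta$ if $\delta(x)\le7r$ and $|x-y|\le\delta(x)/2$.

\textbf{Step II: gluing.} Let $\{z_i\}$ be a maximal $r$-separated subset of $\Omega$. Let $\chi_i$ be standard cutoff functions, equal to $1$ on $B(z_i,r)$ and supported in $B(z_i,2r)$. If $\delta(z_i)\ge3r$, put $f_i^\pm=1$. Otherwise let $f_i^\pm$ be the functions of Step I for the special pair at a point of $\Sigma$ nearest to $z_i$, and let $H_i$ be the operator of that pair. Define
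\[
F^\pm=\sum_iG(z_i)\chi_if_i^\pm .
\]
For small $r_0$, the size estimates in \eqref{super} and \eqref{sub} follow from \eqref{local}. We claim that
\begin{equation}\label{comm}
|H(\chi_if_i^\pm)-\chi_iH_if_i^\pm|\lesssim r^{-\alpha}G_r(\cdot,z_i)\,\Theta_r\sigma^{2\gamma-\alpha}\qquad\text{in }\Omega,
\end{equation}
where the term with $H_i$ is omitted if $\delta(z_i)\ge3r$.

Since $\Theta_r\sigma^{2\gamma-\alpha}\gtrsim1$, the claim is clear if $\delta(z_i)\ge3r$. It is also clear outside $B(z_i,4r)$, because $\int\chi_i|f_i^\pm|\lesssim r^d$. So let $\delta(z_i)<3r$ and $x\in B(z_i,4r)$, and write $f=f_i^\pm$. Then $(H-H_i)(\chi_if)=O(\chi_i|f|)$, and
\[
H_i(\chi_if)(x)-\chi_i(x)H_if(x)=\pv\int(\chi_i(y)-\chi_i(x))f(y)J(x,y)\,dy .
\]
The ball $B(x,\delta(x)/2)$ contributes $O(r^{-1}\delta(x)^{1-\alpha}\Theta_r(x))$, by the H\"older bound on $f$ and $1+\beta>\alpha$. By \eqref{vol}, the rest is at most a constant times
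\[
\sum_{s=2^l\delta(x),\ l\ge0}\Big(1\wedge\frac sr\Big)\Big(\frac sr\Big)^p\Big(1+\frac sr\Big)^\gamma s^{-\alpha}\lesssim r^{-\alpha}\Big(\frac{\delta(x)}r\Big)^{p+2\gamma-\alpha}.
\]
This proves \eqref{comm}.

Now sum over $i$. We have $\sum_iG(z_i)G_r(\cdot,z_i)\lesssim G$, and only indices with $\delta(z_i)<3r$ satisfy $\chi_i(x)\ne0$ when $\delta(x)<r$. Hence, for some fixed $\eta_1>0$,
\[
\mp HF^\pm\ge r^{-\alpha}G\Theta_r\big(c\sigma^{\gamma-\alpha}1_{\{\sigma<1\}}-C\sigma^{2\gamma-\alpha}\big)\ge r^{-\alpha}G\Theta_r\big(c'\sigma^{\gamma-\alpha}-C'1_{\{\sigma\ge\eta_1\}}\big).
\]
Since $F^\pm\asymp G\Theta_r$ on $\{\sigma\ge\eta_1\}$, the proof is complete.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\subsection{From barriers to heat kernel estimates}

\begin{prop}\label{abstract}
If $H$ satisfies \textup{(B)} locally, then \eqref{HK} holds for every $T>0$.
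\end{prop}
\begin{proof}
Let $r\le r_0$, $t=r^\alpha$ and $\Theta=\Theta_r$. By \eqref{dynkin} and \eqref{super}, for $U\Subset\Omega$ and $s>0$,
\begin{equation}\label{S}
P^U_sF^++\mc R^U_sF^++\frac1t\int_0^sP^U_v(\sigma^{\gamma-\alpha}F^+)\,dv\lesssim e^{Cs/t}F^+\qquad\text{in }U.
\end{equation}
Write $F_y^+$ for the barrier with $G=G_r(\cdot,y)$. Note that $G_r(\cdot,y)\lesssim\sigma^{\gamma-\alpha}F^+_y$.

\textbf{Step I: one point in the interior.} We show that, for $\eta\in(0,1)$,
\begin{equation}\label{onept}
q^U_s(x,y)\le C_\eta\,\Theta(x)r^{-d}G_r(x,y)\qquad\text{if }\delta(y)\ge\eta r,\ \ t/4\le s\le t .
\end{equation}
In this step the constants may depend on $\eta$. Let $\varrho=\eta r/8$. Let $\chi$ be a cutoff function equal to $1$ on $B(y,3\varrho)$ and supported in $B(y,4\varrho)$. Let $g$ be a smooth probability density supported in $B(y,\varrho/2)$, and put $\phi_s=e^{Ks/t}\chi\,(\mathsf p_s*g)$. Choose $K$ so that $|W|\le K/t$ on the support of $\chi$. Then for $s\le t$,
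\[
(H-\partial_s)\phi_s(x)\le e^{K}\Big|\pv\int_{\R^d}(\chi(z)-\chi(x))(\mathsf p_s*g)(z)J(x,z)\,dz\Big|\lesssim t^{-1}r^{-d}G_r(x,y).
\]
To see the last inequality, estimate the part $|z-x|\ge\varrho$ using $\|\mathsf p_s*g\|_1=1$. The part $|z-x|<\varrho$ vanishes unless $2\varrho\le|x-y|\le5\varrho$. In that case $\mathsf p_s*g\lesssim r^{-d}$ and $|\nabla\mathsf p_s*g|\lesssim r^{-d-1}$ on $B(x,\varrho)$.

By Dynkin's formula and \eqref{S}, for $t/4\le s\le t$,
\[
P^U_sg\le\phi_s+Ct^{-1}r^{-d}\int_0^sP^U_v(\sigma^{\gamma-\alpha}F_y^+)\,dv\lesssim r^{-d}F^+_y .
\]
Letting $g$ tend to the point mass at $y$ gives \eqref{onept}.

\textbf{Step II: the upper bound.} Let $M$ be the supremum of $q^U_{r^\alpha}(x,y)/\bar q_r(x,y)$ over $r\le r_0$ and $x,y\in U$. It is finite, because $W$ is bounded on $U$ and $\Theta_r$ is bounded below there. Let $s\in[t/4,3t/4]$. Use \eqref{onept} and symmetry where $\sigma(z)\ge\eta$, and the definition of $M$ where $\sigma(z)<\eta$. This gives
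\[
q^U_{t-s}(z,y)\le(C_\eta+CM\eta^{\alpha-\gamma})\,\Theta(y)r^{-d}\sigma(z)^{\gamma-\alpha}F^+_y(z).
\]
Insert this in $q^U_t(x,y)=\int q^U_s(x,z)q^U_{t-s}(z,y)\,dz$, average over $s$, and apply \eqref{S}. We obtain $M\le C_\eta+CM\eta^{\alpha-\gamma}$ with $C$ independent of $\eta$. Taking $\eta$ small bounds $M$ independently of $U$. Hence $q_t\lesssim\bar q_r$.

\textbf{Step III: the lower bound.} Fix $x$, and take $F^-$ with $G=G_r(\cdot,x)$. By \eqref{dynkin} and \eqref{sub},
\[
F^-(x)\lesssim P^{U_n}_tF^-(x)+\mc R^{U_n}_tF^-(x).
\]
For fixed $a>0$ we have $F^-\le\eps_n\Theta$ on $\Omega\setminus U_n$, with $\eps_n\to0$. So the last term tends to $0$, by \eqref{S} with $G\equiv1$. Letting $n\to\infty$ and then $a\to0$, we get
\[
\Theta(x)\lesssim\int q_t(x,y)G_r(x,y)\Theta(y)\,dy .
\]
Let $A_x=\{y\in\Omega:\delta(y)\ge\eta r,\ |y-x|\le r/\eta\}$. Since $k_j+2p_j\ge\alpha$, the integral of $\Theta^2$ over the part of any ball of radius $r$ where $\delta<\eta r$ is $O(\eta^\alpha r^d)$. By Step II, the complement of $A_x$ therefore contributes at most $C\eta^\alpha\Theta(x)$ to the last integral. Fixing $\eta$ small, we conclude that $P_t1_{A_x}(x)\gtrsim\Theta(x)$.

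Put $t'=(\eta r/2)^\alpha$. By \eqref{intlow} and the bound on $W$, we have $q_{t'}\gtrsim r^{-d}G_r(x,y)$ on $A_x\times A_y$. Therefore
\[
q_{2t+t'}(x,y)\ge P_t1_{A_x}(x)\,P_t1_{A_y}(y)\inf_{A_x\times A_y}q_{t'}\gtrsim\bar q_r(x,y).
\]
This proves \eqref{HK} for small times. The integrals of $\Theta_{r_0}^2$ over the balls $B(z,r_0)$, $z\in\Omega$, are comparable to $1$. Hence $\int\bar q_{r_0}(x,z)\bar q_{r_0}(z,y)\,dz\asymp\bar q_{r_0}(x,y)$, and the Chapman--Kolmogorov equation extends \eqref{HK} to any $T$.
\end{proof}

\begin{remark}
Schur's test with the function $F^+$ gives $\|P_t^U\|_{L^2\to L^2}\le e^{Ct}$ uniformly in $U$. So the form of $-H$ on $C_c^\infty(\Omega)$ is bounded below. By monotone convergence of forms, $P_t$ is the semigroup of its Friedrichs extension, which is the realization used in \cite{FM,BM}.
\end{remark}

\subsection{The critical constant}
In this subsection $(D,\Sigma)$ is a special pair with $k<d$. We take $p=(\alpha-k)/2$, $\lambda=\lambda^*$ and $H=L^D-\lambda\delta^{-\alpha}$. Our aim is to verify (B) with $\nu=2$.

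Put $V=\rho^{-p}H\rho^p$ and $H_0=H-V$. By \eqref{Edef}, $V=(E\circ\Psi^{-1})\rho^{-\alpha}$. The potential $\rho^{-p}L^D\rho^p$ of $H_0$ is smooth in $\Omega$ and is $O(\delta^{-\alpha})$, and $V$ is locally Lipschitz. Since $H_0\rho^p=0$,
\[
\mc Lg(x):=\rho(x)^{-p}H_0(\rho^pg)(x)=\pv\int_D(g(y)-g(x))\,\xi^pJ(x,y)\,dy,\qquad\xi=\frac{\rho(y)}{\rho(x)} .
\]
By Proposition \ref{error}(i) and $\Lambda''>0$, for $0\le a\le\gamma$,
\begin{equation}\label{Lrho}
\rho^{\alpha-a}\mc L\rho^a=\Lambda(p+a)-\Lambda(p)+(E_{p+a}-E_p)\circ\Psi^{-1}\ge ca^2-Ca\,\omega(\rho).
\end{equation}
The right side is at least $c'a^2-C'\omega(\rho)^2$. So $H_0$ satisfies (B) with $f=1$ and $\nu=2$. Using the pair itself as the chart at every point, Proposition \ref{abstract} shows that the kernel $q^0_s$ of the semigroup $P^0_s$ of $H_0$ satisfies \eqref{HK}.

Let $\wt P_sg=\rho^{-p}P^0_s(\rho^pg)$. For $s=R^\alpha\le1$, its kernel with respect to $\rho^{2p}dy$ is
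\begin{equation}\label{qtilde}
\wt q_s(x,y)=\frac{q^0_s(x,y)}{\rho(x)^p\rho(y)^p}\asymp\frac{R^{-d}G_R(x,y)}{(R+\rho(x))^p(R+\rho(y))^p}.
\end{equation}
By \eqref{dynkin}, \eqref{moment} and Lemma \ref{exit}, $\wt P_s1=1$. The next lemma is proved in the Appendix.

\begin{lemma}\label{holder}
There is $\eps>0$ such that, for $s=R^\alpha\le1$,
\begin{align}
|\wt P_sg(y)-\wt P_sg(y_1)|&\lesssim(|y-y_1|/R)^\eps\|g\|_\infty,\label{H1}\\
|\wt q_s(x,y)-\wt q_s(x,y_1)|&\lesssim(|y-y_1|/R)^\eps(1+|x-y|/R)^\gamma\,\wt q_s(x,y)\quad\text{if }|y-y_1|\le2R.\label{H2}
\end{align}
\end{lemma}

The cancellation in Proposition \ref{error}(ii) enters through the following estimate.

\begin{lemma}\label{PV}
Let $s=R^\alpha\le1$ and $X=R+\rho(x)$. Then $\wt P_s|V|(x)<\infty$ and $|\wt P_sV(x)|\lesssim\omega(X)X^{-\alpha}$.
\end{lemma}
\begin{proof}
We use the coordinates given by $\Psi$, so that $X=R+|x''|$. Put $\phi(y)=\wt q_s(\Psi x,\Psi y)$. Since $2p-\alpha=-k$, we must estimate
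\[
\int_{\mathbb D}\phi(y)\wt E(y)|y''|^{-k}\,dy .
\]
By \eqref{qtilde} and integration in $y'$, the region $|y''|>R$ contributes at most a constant times
\[
X^{-p}\int_{|y''|>R}\frac{R^\alpha\,\omega(|y''|)\,|y''|^{-p-k}}{(R+|x''-y''|)^{k+\alpha}}\,dy''\lesssim\omega(X)X^{-\alpha}.
\]
Here, for $|y''|\ge X/4$ we used $\omega(|y''|)|y''|^{-p-k}\lesssim\omega(X)X^{-p-k}$. For $R<|y''|<X/4$ we used $|x''-y''|\ge X/2$ and $R^\alpha\le|y''|^\alpha$.

Now fix $y''$ with $t=|y''|\le R$. By \eqref{qtilde},
\[
\Big(1+\frac{|x-y|}R\Big)^\gamma\phi(y)\lesssim\Phi(y'):=\frac{R^{\alpha-\gamma-p}X^{-p}}{(X+|x'-y'|)^{d+\alpha-\gamma}},
\]
and $\int\Phi\,dy'\asymp(R/X)^{\alpha-\gamma-p}X^{-\alpha}\le X^{-\alpha}$. Absolute convergence now follows from the Dini condition. Put $R'=\sqrt{tR}$, so that $\omega(R')\le4\omega(t)$. Convolving in $y'$ only, we have
\[
\int\phi\wt E\,dy'=\int(\phi-\phi*\varphi_{R'})\wt E\,dy'+\int\phi\,(\wt E*\varphi_{R'})\,dy'.
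\]
By \eqref{H2} and Proposition \ref{error}, this is at most
\[
CX^{-\alpha}\big(\omega(t)(t/R)^{(\eps\wedge\gamma)/2}+\omega(t)^2\big)
\]
in absolute value. Integrating against $|y''|^{-k}dy''$ over $|y''|\le R$ and using \eqref{slow} gives $C\omega(R)X^{-\alpha}$.
\end{proof}

\begin{prop}\label{critical}
The operator $H$ satisfies \textup{(B)} with $\nu=2$.
\end{prop}
\begin{proof}
Define the corrector $u=\int_0^1\wt P_sV\,ds$. It is bounded, by Lemma \ref{PV} and the Dini condition.

\textbf{Step I: oscillation of $u$.} For $x,y\in\Omega$, put $r=\rho(x)+|x-y|$ and $Q=r/(\rho(x)\wedge\rho(y))$. By Lemma \ref{PV}, the times $s\le r^\alpha$ contribute $O(\omega(r)\log(2Q))$ to $u(x)$ and to $u(y)$. For $r^\alpha<s=R^\alpha\le1$, write $\wt P_sV=\wt P_{s/2}\wt P_{s/2}V$. Then \eqref{H1} and Lemma \ref{PV} give
\[
|\wt P_sV(x)-\wt P_sV(y)|\lesssim(r/R)^\eps\omega(R)/s .
\]
By \eqref{slow}, these times contribute $O(\omega(r))$ to $u(x)-u(y)$. Using \eqref{slow} once more,
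\begin{equation}\label{osc1}
|u(x)-u(y)|\lesssim\omega(\rho(x))\,Q^\gamma .
\end{equation}
We also record that $\xi^{\pm1}\lesssim Q$ and that, by \eqref{vol} and the choice of $\gamma$,
\begin{equation}\label{tail}
\int_{D\setminus B(x,\delta(x)/2)}Q^{3\gamma}\xi^pJ(x,y)\,dy\lesssim\rho(x)^{-\alpha}.
\end{equation}

\textbf{Step II: the equation for $u$.} Let $\phi\in C_c^\infty(\Omega)$. Then $|H_0\phi|\le C_\phi G_{r_0}(\cdot,0)$. So \eqref{S} gives
\[
\int_0^1P^0_s|H_0\phi|\,ds\le C_\phi\,G_{r_0}(\cdot,0)\Theta_{r_0}.
\]
The right side is integrable against $\rho^p|V|\,dx$, by the Dini condition. Letting $U\uparrow\Omega$ in \eqref{dynkin} yields $P^0_1\phi-\phi=\int_0^1P^0_sH_0\phi\,ds$. Multiply this by $\rho^pV$, integrate, and use Fubini's theorem and symmetry. We get
\[
H_0(\rho^pu)=\rho^p(\wt P_1V-V)
\]
in the sense of distributions in $\Omega$.

The same equation holds for $g=\rho^p(u-u(x))$, and its right side is $O(\omega(\rho)\rho^{p-\alpha})$. Apply \eqref{intreg} to $g$ with $s=\delta(x)/4$, using \eqref{osc1} and \eqref{tail}. Together with \eqref{osc1}, this gives
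\begin{equation}\label{osc2}
|u(x)-u(y)|\lesssim\omega(\rho(x))\big(|x-y|/\rho(x)\big)^\beta\qquad\text{for }|x-y|\le\delta(x)/2 .
\end{equation}
It follows that $\Delta^{\alpha/2}(\rho^pu)$ is locally H\"older continuous in $\Omega$. So $u\in\mc C$, and $\mc Lu=\wt P_1V-V$ pointwise.

\textbf{Step III: verification of (B).} Take $f=e^u$ and $h_a=e^u\rho^{p+a}$. The H\"older bound on $f$ follows from \eqref{osc2}. With $v=u(y)-u(x)$,
\[
e^v\xi^a-1=(\xi^a-1)+v+\big[(e^v-1-v)+(e^v-1)(\xi^a-1)\big].
\]
Write $\omega=\omega(\rho(x))$. By \eqref{osc1}, the bracket is $O((\omega^2+a\omega)Q^{3\gamma})$. For $|x-y|\le\delta(x)/2$ it is $O((\omega^2+a\omega)(|x-y|/\rho(x))^{2\beta})$, by \eqref{osc2}. Integrate against $\xi^pJ(x,y)\,dy$, using \eqref{tail} and $2\beta>\alpha$. We obtain
\[
\frac{Hh_a}{h_a}=\frac{\mc L\rho^a}{\rho^a}+\mc Lu+V+O\big((\omega^2+a\omega)\rho^{-\alpha}\big).
\]
For $\rho\le1$ we have $|\mc Lu+V|=|\wt P_1V|\lesssim1\lesssim\omega^2\rho^{-\alpha}$. Taking $a=0$ gives the first inequality in (B). The second follows from \eqref{Lrho} and the inequality $Ca\omega\le ca^2/2+C'\omega^2$.
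\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Near $z\in\Sigma_j$, the potential \eqref{kappa} differs from $\lambda_j\delta^{-\alpha}$ by a bounded function. By Proposition \ref{abstract}, it suffices to verify (B) for $H=L^D-\lambda\delta^{-\alpha}$ on a special pair. Proposition \ref{error}(i) gives
\[
H\rho^{p+a}=\big(\Lambda(p+a)-\Lambda(p)+O(\omega(\rho))\big)\rho^{p+a-\alpha}.
\]
If $\lambda>\lambda^*$, then $\Lambda'(p)>0$, and (B) holds with $f=1$ and $\nu=1$. If $\lambda=\lambda^*$ and $k=d$, the error term vanishes, and (B) holds with $f=1$ and $\nu=2$. The remaining case is Proposition \ref{critical}.
\end{proof}

\section{Necessity of the Dini condition}\label{s:sharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\psi(x')=\phi(x_1)$, where $\phi=0$ on $(-\infty,0]$ and $\phi'(v)=\eta\,\omega(v\wedge1)/\omega(1)$ for $v>0$. Here $\eta\le\omega(1)$ is a small constant. Then $\psi$ is convex and $|\nabla\psi|\le\eta$. Since $\omega$ is concave, $\nabla\psi$ has modulus of continuity $\omega$. For $x\in D$ put
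\[
t=x_d-\psi(x')\asymp\delta(x),\qquad h(x)=t^p,\qquad\varsigma=\operatorname{sgn}p,
\]
and let $A=\nabla\psi(x')$. Define
\[
R(w)=\psi(x'+w)-\psi(x')-A\cdot w\in[0,\eta|w|],\qquad g(x)=t^{p-\alpha-d}\int_{|w|<2t}R(w)\,dw .
\]
The function $g$ is continuous and non-negative.

\textbf{Step I.} We claim that, for small $\eta$,
\begin{equation}\label{convex}
\varsigma Hh\le-cg
\end{equation}
at every $x$ such that $\psi$ is twice differentiable at $x'$, and hence almost everywhere. By scaling assume $t=1$. Put $K(w,z)=(|w|^2+z^2)^{-(d+\alpha)/2}$. Then
\[
L^Dh(x)=\mc A_d\ \pv\iint_{s>0}(s^p-1)K\big(w,s-1+A\cdot w+R(w)\big)\,ds\,dw .
\]
By \eqref{profile}, the same integral with $R=0$ equals $\lambda l^{-\alpha}$. Here $l$ is the distance from $x$ to the tangent plane at $(x',\psi(x'))$. Thus
\[
L^Dh(x)-\lambda l^{-\alpha}=\mc A_d\int dw\int_0^{R(w)}I(w,A\cdot w+v)\,dv,
\]
where $I(w,b)=\int_0^\infty(s^p-1)\,\partial_zK(w,s-1+b)\,ds$. For $|b|\le2\eta|w|$,
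\[
-\varsigma I(w,b)\ge c\int_0^\infty\frac{|s^p-1|\,|s-1|\,ds}{(|w|+|s-1|)^{d+\alpha+2}}-C\eta\int_0^\infty\frac{|s^p-1|\,|w|\,ds}{(|w|+|s-1|)^{d+\alpha+2}} .
\]
Let $\mu(w)=|w|^{1-d-\alpha}$ for $|w|\le1$ and $\mu(w)=|w|^{p_+-d-\alpha}$ for $|w|>1$. The first integral is $\gtrsim\mu(w)$, as one sees from the range $|w|<s-1<2|w|$. The second is $\lesssim\mu(w)$, since $-1<p<\alpha$. So $-\varsigma I\gtrsim\mu(w)$ for small $\eta$, and
\[
\varsigma(L^Dh(x)-\lambda l^{-\alpha})\le-cg(x),
\]
with $c$ independent of $\eta$.

A boundary point nearest to $x$ has the form $(x'+w_0,\psi(x'+w_0))$ with $|w_0|\le\eta$. Its distance to the tangent plane is at most $R(w_0)$. Hence $\delta(x)\le l\le\delta(x)+R(w_0)$. Since $R$ is convex and non-negative with $R(0)=0$,
\[
R(w_0)\le\eta\sup_{|w|\le1}R(w)\lesssim\eta\,g(x).
\]
So replacing $l$ by $\delta(x)$ costs $O(\eta g(x))$. This proves \eqref{convex}.

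\textbf{Step II.} The function $\varsigma h$ is locally semiconcave in $D$. So the truncated integrals defining $\Delta^{\alpha/2}(\varsigma h)$ are locally uniformly bounded above. By Fatou's lemma, \eqref{convex} holds in the sense of distributions. Applying Dynkin's formula to mollifications of $h$ and passing to the limit, we get
\[
c\int_0^1P^U_sg\,ds\le\varsigma\,(h-P^U_1h-\mc R^U_1h)\qquad\text{in }U .
\]
Suppose that \eqref{HK} holds for some $T>0$. By the Chapman--Kolmogorov equation it then holds for $T=1$. So $P_sh\asymp h$ for $s\le1$, by \eqref{moment}. Lemma \ref{exit} now gives
\begin{equation}\label{contra}
\int_0^1P_sg\,ds\lesssim h .
\end{equation}

Let $r\le1/2$, and let $y$ satisfy $|y'|<r/4$ and $r<y_d-\psi(y')<2r$. For $w_1>r$, the function $R$ at $y'$ satisfies
\[
R(w)+R(-w)=\int_0^{w_1}\big(\phi'(y_1+v)-\phi'(y_1-v)\big)\,dv\ge\frac r4\,\phi'(r/2).
\]
Therefore $g(y)\gtrsim r^{p-\alpha}\omega(r/2)$. Take $x=(0,\eps)$ with $\eps\le r$. For $r^\alpha\le s\le(2r)^\alpha$, the lower bound in \eqref{HK} gives $P_sg(x)\gtrsim\eps^pr^{-\alpha}\omega(r/2)$. Summing over dyadic $r$ in \eqref{contra}, we find that
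\[
\sum_{n\ge1:\ 2^{-n}\ge\eps}\omega(2^{-n-1})\lesssim1
\]
uniformly in $\eps$. This is impossible, because $\omega$ is not Dini.
\end{proof}

\appendix
\section{Proof of Lemma \ref{holder}}

We use a Doeblin coupling at each scale. For $r\le1$, consider the probability measures $\pi_y(dz)=\wt q_{r^\alpha}(y,z)\rho(z)^{2p}dz$. By \eqref{qtilde} and \eqref{moment},
\begin{equation}\label{doeblin}
c_0\pi_y\le\pi_{y_1}\le c_0^{-1}\pi_y\quad\text{if }|y-y_1|\le r,\qquad\int\Big(1+\frac{|z-y|}r\Big)^\gamma\pi_y(dz)\lesssim1,
\end{equation}
with a constant $c_0\in(0,1/2]$.

Let $\|g\|_\infty\le1$. Put $r_n=2^{-n}((2^\alpha-1)s)^{1/\alpha}$ and $s_n=\sum_{i=1}^nr_i^\alpha$, so that $s_n\uparrow s$. We show by induction that, for a small $\eps>0$,
\begin{equation}\label{ind}
|\wt P_vg(y)-\wt P_vg(y_1)|\le2^{1-\eps n}\qquad\text{if }s_n\le v\le s,\ \ |y-y_1|\le r_n .
\end{equation}
For $n=0$ this holds for all $y$ and $y_1$. Assume it for all indices smaller than $n$. Then $g_1=\wt P_{v-r_n^\alpha}g$ satisfies
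\[
|g_1(z)-g_1(z_1)|\le2^{1-\eps(n-1)}(1+|z-z_1|/r_n)^\eps\qquad\text{for all }z,z_1 .
\]
Take $r=r_n$ in \eqref{doeblin}. We have $\pi_y-\pi_{y_1}=(1-c_0)(\pi_y-\pi')$, where $\pi'=(\pi_{y_1}-c_0\pi_y)/(1-c_0)$ is a probability measure with $\pi'\lesssim\pi_y$. By Jensen's inequality,
\[
|\wt P_vg(y)-\wt P_vg(y_1)|\le(1-c_0)\iint|g_1(z)-g_1(z_1)|\,\pi_y(dz)\pi'(dz_1)\le(1-c_0)C^{\eps/\gamma}2^{1-\eps(n-1)}.
\]
This is at most $2^{1-\eps n}$ if $\eps$ is small. Thus \eqref{ind} holds, and \eqref{H1} follows.

For \eqref{H2}, apply \eqref{H1} to $\wt q_s(x,\cdot)=\wt P_{s/2}\,\wt q_{s/2}(x,\cdot)$. Since $|p|<d+\alpha$, \eqref{qtilde} gives
\[
\sup_z\wt q_{s/2}(x,z)\lesssim R^{-d}(R+\rho(x))^{-2p}\lesssim(1+|x-y|/R)^{2(d+\alpha)}\,\wt q_s(x,y).
\]
So for $|y-y_1|\le2R$,
\[
|\wt q_s(x,y)-\wt q_s(x,y_1)|\lesssim\min\big\{1,\ (|y-y_1|/R)^\eps(1+|x-y|/R)^{2(d+\alpha)}\big\}\,\wt q_s(x,y).
\]
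Bound the minimum by the power $\gamma/(2d+2\alpha)$ of its second entry. After decreasing $\eps$, this is \eqref{H2}. \qed

\end{document}
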